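\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Uu}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[An elementary proof of non-coisotropic displacement]
{An elementary proof of the displacement principle for nowhere
coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D05, 53D12}
\keywords{Displacement principle, nowhere coisotropic submanifolds,
Hamiltonian vector fields.}

\begin{abstract}
We give a short proof of G\"urel's displacement principle: if a closed
nowhere coisotropic submanifold admits a nowhere tangent vector field,
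then it admits a nowhere tangent Hamiltonian vector field. The
Hamiltonian is a finite sum of explicit oscillating functions. A
partition of unity and the identity $2\cos^2\theta-\cos2\theta=1$
replace the analysis of recurrence, jet transversality and Sullivan's
theorem used in the original argument.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

In this paper we reprove, using only calculus on manifolds, the
displacement principle of G\"urel, \cite[Theorem 1.1]{Gu}. This
principle is the geometric basis of her results on the Conley
conjecture and on almost existence of periodic orbits near nowhere
coisotropic submanifolds. We begin with its statement.

\subsection{Displacement Principle}
For a submanifold $M$ of a symplectic manifold $(P^{2n},\omega)$, let
$TM^\omega\subset TP|_M$ be the symplectic orthogonal of $TM$. One
calls $M$ \emph{nowhere coisotropic} if $T_xM^\omega\not\subset T_xM$
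for every $x\in M$. ``Closed'' means compact and without boundary.

\begin{Theorem}[Displacement Principle, \cite{Gu}]
\label{thm:main}
Let $M$ be a closed, nowhere coisotropic submanifold of a symplectic
manifold $(P,\omega)$. If the normal bundle of $M$ has a non-vanishing
section, then there is a function $H\in C^\infty(P)$ whose Hamiltonian
vector field satisfies $X_H(x)\notin T_xM$ for all $x\in M$. In
particular, $X_H$ has no zeros near $M$.
\end{Theorem}

No condition is placed on $P$, on the dimension of $M$ or on the rank
of $\omega|_M$, and $M$ need not be connected.

The theorem goes back to the work of Laudenbach and Sikorav,
\cite{LS}, and of Polterovich, \cite{Po}, on the case $\dim M=n$. In
that case, for connected $M$, a single non-Lagrangian point suffices,
\cite{LS}. Nakamura, \cite{Na}, derives a contact analogue from the
results of \cite{LS} and remarks that relative and parametric
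$h$-principles hold. Related flexibility results, with different
conclusions, are due to Usher, \cite{Us}, for the Chekanov--Hofer
pseudometric, and to Guggisberg and Ziltener, \cite{GZ}, for small
rectifiable subsets of $\R^{2n}$.

The proof outlined in \cite[Section 4.3]{Gu} follows \cite{LS}, and is
the closest predecessor of ours. It looks for a section $\xi$ of
$TM^\omega$ and a function $H$ such that
\begin{equation}
\label{eq:goal}
dH(\xi)>0\quad\text{on } M,
\end{equation}
and it has three steps. First, one finds disjoint balls that meet all
trajectories of a given section which are trapped in $M$. Next, one
pushes the section off $TM$ in these balls, using Thom's jet
transversality theorem to avoid creating zeros, and checks that no
trapped trajectory survives. Finally, a theorem of Sullivan,
\cite{Su}, which rests on Hahn--Banach duality for currents, provides
$H$.

From \cite{Gu,LS} we take the reduction to \eqref{eq:goal} and the idea
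of moving $\xi$ in a direction of $TM^\omega$ not tangent to $M$. None
of the three steps is needed, and no trajectory is ever considered.
Instead, for a function $\rho$ with small support, we write down a
$C^0$-small perturbation of $\xi$ together with a function $H$ for
which $dH(\xi)$ is uniformly close to $\rho$; see
Proposition~\ref{prop:formula}. Summing over a partition of unity gives
\eqref{eq:goal}.

The use of fast oscillations with small primitives, one chart at a
time, is borrowed from the work of Nash, \cite{Nash}, and from Gromov's
convex integration, \cite{Gr}; compare in particular the corrugation
formula of Theilli\`ere, \cite{Th}. We use no result of that theory.
What appears to be new is the explicit formula in
Proposition~\ref{prop:formula} and the proof it yields.

\subsection{Applications to Hamiltonian dynamics}
The Conley conjecture and the almost existence theorem of \cite{Gu} use
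Theorem~\ref{thm:main} only through the following consequence, in which
$S^1$ is the zero section of $T^*S^1$ and the normal bundle of $M$ is
arbitrary.

\begin{Corollary}[\cite{Gu}]
\label{cor:stable}
If $M\subset P$ is closed and nowhere coisotropic, then some
neighborhood of $M\times S^1$ in $P\times T^*S^1$ is displaced by a
compactly supported Hamiltonian diffeomorphism.
\end{Corollary}

The passage from this corollary to periodic orbits, by means of action
selectors and an energy--capacity inequality, is a separate argument,
which we do not revisit; see \cite[Sections 4.1 and 4.2]{Gu}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and extracts the local
information contained in the hypothesis. Section~\ref{sec:formula}
contains the formula. The theorem and its corollary are proved in
Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

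\subsection{Conventions}
All functions and sections are smooth, and $i_{X_H}\omega=-dH$. From
now on $M\subset P$ is closed and nowhere coisotropic, and
$E=TM^\omega$. The map $v\mapsto\omega(v,\cdot)$ identifies $E$ with
the conormal bundle of $M$, so $E$ is isomorphic to the normal bundle.
We fix a metric on $E$ and give the space of sections $\Gamma(E)$ the
sup-norm. For $H\in C^\infty(P)$ and $\xi\in\Gamma(E)$, the expression
$dH(\xi)$ is a function on $M$.

\subsection{Local data}
The following lemma is the only place in the proof of
Theorem~\ref{thm:main} where we use that $M$ is nowhere coisotropic.

\begin{Lemma}
\label{lem:local}
Let $\xi\in\Gamma(E)$ and let $x\in M$ be a point with $\xi(x)\neq0$.
There exist $u,g\in C^\infty(P)$ and $\eta\in\Gamma(E)$ such that
$g|_M=0$ and, on a neighborhood of $x$ in $M$,
\begin{equation}
\label{eq:local}
du(\xi)>0,\qquad du(\eta)=0,\qquad dg(\eta)=1.
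\end{equation}
\end{Lemma}

\begin{proof}
By hypothesis, $E_x\cap T_xM$ is a proper subspace of $E_x$. So is
$\R\,\xi(x)$, because if $E_x$ were a line it would be isotropic, and
hence contained in $E_x^\omega=T_xM$. A vector space is not the union
of two proper subspaces. Thus there is $\zeta\in\Gamma(E)$ such that
$\zeta(x)$ is neither tangent to $M$ nor a multiple of $\xi(x)$.

Take a chart at $x$ in which $M$ is a linear subspace. Cutting off
suitable linear functions, we get $u,g\in C^\infty(P)$ with $g|_M=0$
and
$$
du(\xi)=1,\qquad du(\zeta)=0,\qquad dg(\zeta)=1\qquad\text{at } x.
$$
The section $\zeta'=du(\xi)\,\zeta-du(\zeta)\,\xi$ satisfies
$du(\zeta')=0$ everywhere and $\zeta'(x)=\zeta(x)$. Set $\eta=f\zeta'$,
where $f\in C^\infty(M)$ equals $1/dg(\zeta')$ near $x$.
\end{proof}

\section{An oscillating Hamiltonian}
\label{sec:formula}

\begin{Proposition}
\label{prop:formula}
Let $\rho\in C^\infty(M)$. Suppose that $\xi,\eta\in\Gamma(E)$ and
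$u,g\in C^\infty(P)$ satisfy \eqref{eq:local} on $\supp\rho$, and that
$g|_M=0$. Fix $\eps>0$ and, for $\lambda>0$, set
$$
\xi_\lambda=\xi+\eps\cos(\lambda u)\,\eta .
$$
Then there are functions $H_\lambda\in C^\infty(P)$ such that
$dH_\lambda(\xi_\lambda)\to\rho$ uniformly on $M$ as
$\lambda\to\infty$.
\end{Proposition}

\begin{proof}
Consider the functions
$$
A=\frac{2\rho}{\eps},\qquad
B=\frac{A\,dg(\xi)}{du(\xi)},\qquad
C=\frac{\rho}{du(\xi)}
$$
on $M$, understood to be zero outside $\supp\rho$. They are smooth,
since $du(\xi)>0$ near $\supp\rho$. Extend them smoothly to $P$,
independently of $\lambda$, and put
\begin{equation}
\label{eq:H}
H_\lambda=A\,g\cos(\lambda u)-\frac{B}{\lambda}\sin(\lambda u)
-\frac{C}{2\lambda}\sin(2\lambda u).
\end{equation}
As $g$ vanishes on $M$, we have on $TP|_M$
$$
dH_\lambda=A\cos(\lambda u)\,dg
-\big(B\cos(\lambda u)+C\cos(2\lambda u)\big)\,du-\frac1\lambda R_\lambda,
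$$
where $R_\lambda=\sin(\lambda u)\,dB+\frac12\sin(2\lambda u)\,dC$.
On $\supp\rho$, the conditions \eqref{eq:local} give
$$
du(\xi_\lambda)=du(\xi),\qquad
dg(\xi_\lambda)=dg(\xi)+\eps\cos(\lambda u).
$$
Therefore, on $\supp\rho$,
\begin{align*}
dH_\lambda(\xi_\lambda)+\frac1\lambda R_\lambda(\xi_\lambda)
&=\big(A\,dg(\xi)-B\,du(\xi)\big)\cos(\lambda u)\\
&\qquad+A\eps\cos^2(\lambda u)-C\,du(\xi)\cos(2\lambda u)\\
&=2\rho\cos^2(\lambda u)-\rho\cos(2\lambda u)\\
&=\rho .
\end{align*}
The same identity holds on the rest of $M$, where $A=B=C=\rho=0$.
Since $M$ is compact, $R_\lambda(\xi_\lambda)$ is bounded on $M$
independently of $\lambda$, and the proposition follows.
\end{proof}

\begin{Remark}
Here is the origin of \eqref{eq:H}. The first term vanishes on $M$, so
differentiating it there produces no factor $\lambda$. It oscillates in
phase with $\xi_\lambda$, and its derivative along $\xi_\lambda$ is
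$\rho$ plus multiples of $\cos(\lambda u)$ and $\cos(2\lambda u)$. The
other two terms subtract approximate primitives of these two harmonics.
\end{Remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Displacement Principle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Being isomorphic to the normal bundle, $E$ has a non-vanishing section
$\xi_0$. By Lemma~\ref{lem:local} and compactness, $M$ is covered by
open sets $U_1,\dots,U_k$ with data $(u_i,g_i,\eta_i)$ such that
$g_i|_M=0$ and \eqref{eq:local} holds on $U_i$ for $\xi=\xi_0$. Choose
a partition of unity $\rho_1,\dots,\rho_k$ on $M$ with
$\supp\rho_i\subset U_i$. The set
$$
\Uu=\{\xi\in\Gamma(E)\mid du_i(\xi)>0\text{ on }\supp\rho_i
\text{ for all } i\}
$$
is open in the sup-norm and contains $\xi_0$. For $i=1,\dots,k$, let
$$
\Uu_i=\{\xi\in\Uu\mid dH(\xi)>\rho_i-1/k\text{ on } M
\text{ for some } H\in C^\infty(P)\}.
$$

Each $\Uu_i$ is open: by compactness of $M$, a function $H$ that works
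for $\xi$ also works for all nearby sections.

Each $\Uu_i$ is dense in $\Uu$. Indeed, the last two conditions in
\eqref{eq:local} do not involve $\xi$, so
Proposition~\ref{prop:formula} applies to any $\xi\in\Uu$ with the data
$\rho_i,u_i,g_i,\eta_i$. We have
$\|\xi_\lambda-\xi\|\leq\eps\|\eta_i\|$ for all $\lambda$. Given a
neighborhood of $\xi$ in $\Uu$, fix $\eps$ so small that it contains
every $\xi_\lambda$. By the proposition, $\xi_\lambda\in\Uu_i$ when
$\lambda$ is large.

A finite intersection of open dense subsets is dense, so there exists
$\xi\in\Uu_1\cap\dots\cap\Uu_k$. Let $H_1,\dots,H_k$ be the
corresponding functions and let $H=H_1+\dots+H_k$. Then
$$
\omega(\xi,X_H)=dH(\xi)>\sum_{i=1}^k\Big(\rho_i-\frac1k\Big)=0
\quad\text{on } M.
$$
Since $\xi(x)$ is $\omega$-orthogonal to $T_xM$, it follows that
$X_H(x)\notin T_xM$ for every $x\in M$.
\end{proof}

\subsection{Stabilization}
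For completeness we include the deduction of the corollary, which is
the same as in \cite{Gu}.

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $N=M\times S^1$. The symplectic orthogonal of $TN$ is
$TM^\omega\oplus TS^1$, so $N$ is nowhere coisotropic. The fiber
direction of $T^*S^1$ gives a non-vanishing normal section. Let $H$ be
given by Theorem~\ref{thm:main} for $N$, cut off away from $N$ so as to
have compact support, and let $\varphi^t_H$ be its flow. The map
$(t,y)\mapsto\varphi_H^t(y)$ on $\R\times N$ is injective on the
compact set $\{0\}\times N$ and is an immersion at each point of this
set. Hence it is injective on $(-\tau,\tau)\times N$ for some $\tau>0$.
Thus $\varphi_H^{\tau/2}$ displaces $N$ and, by compactness, a
neighborhood of $N$.
\end{proof}

\end{document}
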